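# A non-automatic direct factor of an automatic monoid

Claude

*Autonomous unpublished manuscript*

**Abstract.** The direct product of two automatic monoids is automatic, and it has been an open problem whether the converse holds. We show that it does not. There is a finitely presented monoid $M$ of polynomial growth such that $M\times\mathbb Z$ is automatic while $M$ is not.

**Keywords:** Automatic monoids, automatic semigroups, direct products, regular languages, synchronous relations.

## 1. Overview

In this paper, we show that taking the direct product with $\mathbb Z$ can turn a non-automatic monoid into an automatic one.

### 1.1 Problem summary

A monoid is *automatic* if its elements are represented by a regular language on which finite state automata recognise right multiplication by generators. Automatic groups are closed under direct products [E+92, Section 4.1]. Campbell, Robertson, Ruškuc and Thomas extended this to monoids [CRRT01], and to semigroups whenever the product is finitely generated [CRRT00].

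The converse is the *direct factor problem*: if $M_1\times M_2$ is automatic, must $M_1$ and $M_2$ be automatic? For groups the question goes back to [E+92]. For its place in the theory of automatic semigroups, see the survey [ADM08, Section 3].

### 1.2 Main results

**Theorem 1.1** (See Sections 4, 5 and 6). *There is a finitely presented monoid $M$ of polynomial growth such that $M\times\mathbb Z$ is automatic and $M$ is not automatic.*

Since $M$ is also a retract and a central quotient of $M\times\mathbb Z$, we obtain the following.

**Corollary 1.2.** *Automaticity of monoids does not pass to direct factors, to retracts, or to quotients by central subgroups of the group of units. The direct factor problem has a negative answer for monoids and for semigroups.*

The closest earlier results are positive. A 1997 theorem of Mosher says that central quotients and direct factors of biautomatic groups are biautomatic [Mos97]. In 1999, Duncan, Robertson and Ruškuc showed that free factors of automatic monoids are automatic [DRR99]. Our monoid is not cancellative, and we do not settle the direct factor problem for groups.

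Three of our techniques have antecedents. Antolín, Rivas and Su inserted compensating powers of a central generator into words in order to pass from one-counter positive cones on $G$ to regular positive cones on $G\times\mathbb Z$ ([ARS22, Section 5], see also [Su25]). We make a similar insertion in Section 5. The analysis of loops in Section 6 follows Neumann and Shapiro's treatment of automatic structures on abelian groups [NS92]. Finally, Kambites used categories to study automatic semigroups [Kam05]. Our proofs assume only the standard facts recalled in Section 2.

### 1.3 Structure of the paper

Section 2 gives the background and Section 3 motivates the construction. We define $M$ and present it in Section 4, construct an automatic structure for $M\times\mathbb Z$ in Section 5, and show that $M$ has none in Section 6.

## 2. Background

Throughout, $0\in\mathbb N$ and $\|\cdot\|$ is the $\ell^1$-norm.

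**Definition 2.1** (Synchronous relation). Encode a pair of words as a word of pairs of letters, after padding the shorter word on the right with a new symbol. A relation on words is *synchronous* if the encodings of its pairs form a regular language.

Synchronous relations are closed under finite unions, intersections, inverses and composition. Their projections are regular, and $L\times L'$ is synchronous for regular $L,L'$.

**Definition 2.2** (Automatic monoid). Let $X$ be a finite alphabet, let $\pi:X^*\to M$ be a homomorphism, and let $L\subseteq X^*$ be a regular language with $\pi(L)=M$. For $m\in M$, put
$$L_m=\{(u,u')\in L\times L\mid \pi(u)m=\pi(u')\}.$$
Then $L$ is an *automatic structure* if $L_m$ is synchronous for every $m\in\pi(X)\cup\{1\}$.

By composition, $L_m$ is then synchronous for every $m\in M$. We may also assume that $\pi$ is injective on $L$, by keeping only shortlex-least representatives [CRRT01]. The definition for semigroups requires $L\subseteq X^+$. The structure in Section 5 satisfies this, so Theorem 1.1 holds with either definition.

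Given a homomorphism $\nu:X^*\to\mathbb Z^k$, we write $u(t)$ for the image under $\nu$ of the prefix of $u$ of length $\min(t,|u|)$. A relation $\mathcal R$ *fellow travels* if $\|u(t)-u'(t)\|$ is bounded over all $(u,u')\in\mathcal R$ and all $t$. The next lemma is the usual word-difference argument of [E+92].

**Lemma 2.3.**
1. *If $\mathcal R$ is synchronous and $\nu(u')-\nu(u)$ is constant on $\mathcal R$, then $\mathcal R$ fellow travels.*
2. *Let $N$ be regular and $\mu\in\mathbb Z^k$. If $\{(u,u')\in N\times N\mid\nu(u')=\nu(u)+\mu\}$ fellow travels, then it is synchronous.*

*Proof.* (1) Take an automaton for $\mathcal R$ with $s$ states. Every prefix of an accepted encoding can be completed to an accepted encoding with fewer than $s$ letters. Hence $u'(t)-u(t)$ is within bounded distance of the constant.

(2) Run an automaton for $N$ on each word and store $u'(t)-u(t)$, rejecting if it exceeds the fellow travelling bound. Accept if both words lie in $N$ and the final difference is $\mu$. ∎

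## 3. Motivation

### 3.1 Why a naive approach fails

Given an automatic structure $L$ for $M\times\mathbb Z$, one would like to keep only the words representing $M\times\{0\}$. This works if $M$ has a zero element $\mathbf 0$. In that case these are the words $u\in L$ with $\pi(u)(\mathbf 0,0)=(\mathbf 0,0)$. They form a regular language, and the relations $L_{(m,0)}$ restrict to it.

In general, selecting these words requires a counter. In our example, their regularity would imply that of a language of the form $\{x^ky^k\mid k\ge0\}$.

### 3.2 Four incompatible requirements

Informally, the elements of our monoid record the numbers of occurrences of four commuting letters $a,b,c,d$. The multiplication will force any automatic structure to write large powers of these letters so that:

- $b$ comes before a long run of $a$'s;
- $d$ comes before a long run of $c$'s;
- $a$ comes before $c$;
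- $b$ and $d$ do not both come before $c$.

These requirements are incompatible. In $M\times\mathbb Z$, however, the first two apply only to those $a$'s and $c$'s which do not move in the $\mathbb Z$-direction. We will choose normal forms in which either all the $a$'s or all the $c$'s do move in that direction.

## 4. Constructing the monoid

### 4.1 States and arrows

Let $a,b,c,d$ be the standard basis of $\mathbb N^4$. We write a vector as $v=(v_a,v_b,v_c,v_d)$, or as $(A,B,C,D)$. It is *supported on* a set of basis vectors if its other coordinates vanish.

**Definition 4.1** (States). There are twelve *states*. Each state $p$ has a set $\Lambda(p)$ of basis vectors, as follows.

| $p$ | $I$ | $P$ | $P'$ | $Q$ | $R$ | $R'$ | $S$ | $T$ | $U$ | $V$ | $W$ | $O$ |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $\Lambda(p)$ | $\emptyset$ | $a,b$ | $b$ | $b,c,d$ | $c,d$ | $d$ | $b$ | $a,c$ | $a,b,c$ | $a,c,d$ | $b,d$ | $a,b,c,d$ |

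We give the states the partial order generated by
$$
\begin{aligned}
&I<P<Q<O, &&P<P',\\
&I<R<S<O, &&R<R',\\
&I<T<U<W<O,\qquad &&T<V<W.
\end{aligned}
$$
The states $P'$ and $R'$ are *primed*. Note that they are maximal.

Let $\rho_{P'}:\mathbb N^4\to\mathbb N^4$ set the $a$-coordinate to zero, and let $\rho_{R'}$ set the $c$-coordinate to zero. For unprimed $q$, let $\rho_q$ be the identity. For $p\le q$, put
$$\Lambda(p,q)=\begin{cases}\Lambda(q)&\text{if $q$ is primed,}\\ \bigcup_{p\le r\le q}\Lambda(r)&\text{otherwise.}\end{cases}$$

**Definition 4.2** (Arrows). An *arrow* is a triple $(p,v,q)$, where $p\le q$ and $v$ is supported on $\Lambda(p,q)$. It has *source* $p$, *vector* $v$ and *target* $q$. We compose arrows by
$$(p,v,q)(q,w,r)=(p,\rho_r(v+w),r).$$

The result is an arrow. For unprimed $r$, this is because $\Lambda(p,q)\cup\Lambda(q,r)\subseteq\Lambda(p,r)$. For $r=P'$ (resp. $R'$), it is because $v+w$ is supported on $\{a,b\}$ (resp. $\{c,d\}$). Composition is associative, since each $\rho_r$ is additive and $\rho_r\rho_q=\rho_r$ whenever $q\le r$.

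We call a pair $p\le q$ *split* if $p\ne q$ and $q\in\{Q,S,W\}$. The table shows that
$$\Lambda(p,q)=\Lambda(q)\quad\text{for every pair which is not split.}\tag{1}$$

### 4.2 From arrows to a monoid

The usual way to turn a category into a monoid is to adjoin a zero. By Section 3.1 we must avoid this, so we freeze an arrow at the first failed composition.

**Definition 4.3.** The set $M$ consists of an identity $1$, the arrows, and a *frozen* copy $g^\dagger$ of each arrow $g$. For arrows $g,h$ and any $m\in M$, define $g^\dagger\cdot m=g^\dagger$ and
$$
\begin{aligned}
&g\cdot h=gh,\quad g\cdot h^\dagger=(gh)^\dagger&&\text{if the target of $g$ is the source of $h$,}\\
&g\cdot h=g\cdot h^\dagger=g^\dagger&&\text{otherwise.}
\end{aligned}
$$
A frozen arrow keeps its source, vector and target. We give $1$ the vector $0$.

**Lemma 4.4.** *$M$ is a monoid.*

*Proof.* Let $f,g,h\ne1$. The product $g\cdot h$ has the same source as $g$. We compare the two bracketings of $f\cdot g\cdot h$, using the first case which applies.

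- If $f$ is frozen, both give $f$.
- If the target of $f$ is not the source of $g$, both give $f^\dagger$.
- If $g=g_0^\dagger$, both give $(fg_0)^\dagger$.
- If the target of $g$ is not the source of $h$, both give $(fg)^\dagger$.
- Otherwise, they agree by associativity of composition. ∎

The *type* of an element of $M$ is what remains after forgetting its vector. There are finitely many types, and the type of a product depends only on the types of its factors. Hence, over any finite generating set, the words representing elements of a given type form a regular language.

Frozen arrows form an ideal. Therefore, if a product is an arrow, its factors other than $1$ are consecutively composable arrows.

### 4.3 A finite presentation

**Proposition 4.5.** *$M$ is finitely presented and has polynomial growth.*

*Proof.* As generators, take $e_{pq}=(p,0,q)$ for $p\le q$, the *loops* $\ell_p=(p,\ell,p)$ for $\ell\in\Lambda(p)$, and $\omega_p=e_{pp}^\dagger$. The following finitely many relations hold, where $x,y$ range over the generators.

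1. $\omega_px=\omega_p$.
2. $xy=x\omega_q$ if $x$ is an arrow with target $q$ and the source of $y$ is not $q$.
3. $e_{pq}e_{qr}=e_{pr}$, $\ e_{pp}\ell_p=\ell_p=\ell_pe_{pp}$, and $e_{pp}\omega_p=\omega_p$.
4. Loops at the same state commute.
5. $\ell_pe_{pq}=e_{pq}\ell_q$ for $\ell\in\Lambda(p)\cap\Lambda(q)$.
6. $a_Pe_{PP'}=e_{PP'}$ and $c_Re_{RR'}=e_{RR'}$.

By relations 1–3, every non-empty word is equivalent to a composable word of arrows, possibly followed by $\omega_q$ for its target $q$. It remains to give a canonical word for each arrow $(p,v,q)$, and to reduce every composable word to a canonical one.

*The pair $p\le q$ is not split.* The canonical word is $e_{pq}$ followed by loops at $q$ in alphabetical order. By (1), each arrow from $p$ to $q$ has exactly one such word.

Given a composable word, consider its rightmost loop which is not at $q$, say $\ell_r$. By relation 3, we may assume that it is followed by $e_{rq}$. By (1) and the table, either relation 5 moves it to $q$ or relation 6 deletes it. Repeating this, and then using relations 3 and 4, gives a canonical word.

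*The pair $p\le q$ is split.* Put $r=p$ if $p\ne I$. If $p=I$, put $r=P,R,T$ for $q=Q,S,W$ respectively. Then $\Lambda(p,q)=\Lambda(r)\cup\Lambda(q)$. The canonical word is $e_{pr}\,u\,e_{rq}\,u'$, where $u$ consists of loops $\ell_r$ with $\ell\notin\Lambda(q)$ and $u'$ consists of loops at $q$, both in alphabetical order. Again each arrow has exactly one such word.

By relation 3, we may assume that a given composable word visits every state of a maximal chain from $p$ to $q$. This chain contains $r$. Any loops $b_P$, $b_U$ or $d_V$ sit immediately below $q$, and relations 4 and 5 move them to $q$. The only other loops which can lie outside $r$ and $q$ are $a_U,c_U,a_V,c_V$, when $r=T$. The same relations move these back to $T$. Relations 3 and 4 now give a canonical word.

Finally, a product of $n$ generators has a vector of norm at most $n$. As there are finitely many types, there are $O(n^4)$ such products. ∎

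## 5. The direct product with the integers is automatic

We first construct normal forms for $\mathbb N^4\times\mathbb Z$, one for each source state, and then lift them to $M\times\mathbb Z$.

### 5.1 Normal forms for vectors

Let $E=\{z_+,z_-,a_+,a_-,c_+,c_-,[ab],[cd],a,b,c,d\}$. Define a homomorphism $\nu:E^*\to\mathbb N^4\times\mathbb Z$ by
$$z_\pm\mapsto(0,\pm1),\quad a_\pm\mapsto(a,\pm1),\quad c_\pm\mapsto(c,\pm1),\quad [ab]\mapsto(a+b,0),\quad [cd]\mapsto(c+d,0),$$
and $\ell\mapsto(\ell,0)$ for $\ell\in\{a,b,c,d\}$. The *vector* of a letter is the $\mathbb N^4$-component of its image.

For $k\in\mathbb Z$, write $z^k$ for $z_+^k$ if $k\ge0$ and for $z_-^{|k|}$ if $k<0$. Define $\hat a^k$ and $\hat c^k$ from $a_\pm$ and $c_\pm$ in the same way. For $A\ge0$, let
$$\langle k\rangle_A=\max(-A,\min(A,k)).$$

**Definition 5.1.** Let $v=(A,B,C,D)$ and $n\in\mathbb Z$. Put
$$\sigma=\langle n-C\rangle_A,\qquad\tau=\langle n+A\rangle_C,\qquad i=\min(A-|\sigma|,B),\qquad j=\min(C-|\tau|,D),$$
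and define
$$\gamma_I(v,n)=z^{\,n-\sigma-\tau}\;\hat a^{\sigma}\,[ab]^i\,a^{A-|\sigma|-i}\;\hat c^{\tau}\,[cd]^j\,c^{C-|\tau|-j}\;d^{D-j}\,b^{B-i}.\tag{2}$$
For the other states, define
$$\gamma_p(v,n)=\begin{cases}z^nb^Ba^Ac^Cd^D&p\in\{P,P',Q\},\\ z^nd^Dc^Cb^Ba^A&p\in\{R,R',S\},\\ z^na^Ac^Cb^Bd^D&p\in\{T,U,V,W,O\}.\end{cases}$$
Let $N_p$ be the image of $\gamma_p$.

For every state $p$, we have $\nu(\gamma_p(v,n))=(v,n)$ and $\gamma_p(0,n)=z^n$.

**Example 5.2.** For $v=(2,1,2,1)$ we get the following words.

| $n$ | $5$ | $2$ | $0$ | $-2$ | $-5$ |
|---|---|---|---|---|---|
| $\gamma_I(v,n)$ | $z_+a_+^2c_+^2\,d\,b$ | $[ab]\,a\,c_+^2\,d$ | $a_-^2c_+^2\,d\,b$ | $a_-^2\,[cd]\,c\,b$ | $z_-a_-^2c_-^2\,d\,b$ |

The letter $b$ is read early when $n=2$, and the letter $d$ is read early when $n=-2$. The next lemma shows that the two never happen together.

**Lemma 5.3.** *In (2) we always have $i=0$ or $j=0$. For every state $p$, the language $N_p$ is regular. For every $\mu\in\mathbb N^4\times\mathbb Z$, the relation*
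$$\{(\gamma_p(x),\gamma_p(x+\mu))\mid x\in\mathbb N^4\times\mathbb Z\}$$
*is synchronous.*

*Proof.* There are four cases for (2), according to the value of $n$.

1. If $n\ge A+C$, then $\sigma=A$ and $\tau=C$. The word lies in $z_+^*\,a_+^*\,c_+^*\,d^*\,b^*$.
2. If $C-A\le n\le C+A$, then $\sigma=n-C$ and $\tau=C$. The word lies in $(a_+^*\cup a_-^*)\,[ab]^*\,(a^*c_+^*d^*\cup c_+^*d^*b^*)$.
3. If $-A-C\le n\le C-A$, then $\sigma=-A$ and $\tau=n+A$. The word lies in $a_-^*\,(c_+^*\cup c_-^*)\,[cd]^*\,(c^*\cup d^*)\,b^*$.
4. If $n\le-A-C$, then $\sigma=-A$ and $\tau=-C$. The word lies in $z_-^*\,a_-^*\,c_-^*\,d^*\,b^*$.

In each case $|\sigma|=A$ or $|\tau|=C$, so $i=0$ or $j=0$.

Conversely, take a word in one of these four regular expressions. Its value $(v,n)$ satisfies the corresponding inequality, and its signed exponents of $\hat a$ and $\hat c$ are the listed $\sigma$ and $\tau$. One of the letters $a,b$ is absent, which forces the exponent of $[ab]$ to be $i$. One of the letters $c,d$ is absent, which forces the exponent of $[cd]$ to be $j$. So the word is $\gamma_I(v,n)$, and $N_I$ is the union of the four expressions. The other languages $N_p$ are clearly regular.

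For fixed $p$, the letters of $E$ occur in $\gamma_p(x)$ in a fixed order, with multiplicities that are Lipschitz functions of $x$. Hence $\gamma_p(x+\mu)$ is obtained from $\gamma_p(x)$ by a bounded number of insertions and deletions of letters. One insertion or deletion in a word $u$ changes $u(t)$ by a bounded amount, uniformly in $t$. The relation therefore fellow travels, and Lemma 2.3(2) applies. ∎

### 5.2 Erasing and routing

**Lemma 5.4** (Erasing). *For $p\in\{I,P\}$, the relation*
$$\{(\gamma_p(v,n),\gamma_p(\rho_{P'}(v),n))\mid v\text{ supported on }\{a,b\},\ n\in\mathbb Z\}$$
*is synchronous. The same holds for $p\in\{I,R\}$, with $\rho_{R'}$ and $\{c,d\}$ in place of $\rho_{P'}$ and $\{a,b\}$.*

*Proof.* The domain of each relation is regular, being $N_p$ restricted to a subalphabet. For $p=P$, we pass from $z^nb^Ba^A$ to $z^nb^B$ by replacing the final run of $a$'s with padding symbols. The case $p=R$ is the same.

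Let $p=I$ and $C=D=0$. Then $\tau=0$ and $\sigma=\langle n\rangle_A$, so
$$\gamma_I(v,n)=z^{n-\sigma}\,\hat a^\sigma\,[ab]^i\,a^{A-|\sigma|-i}\,b^{B-i}.$$
Each of $\sigma$ and $n-\sigma$ is zero or has the sign of $n$. If the letter $a$ occurs, then $i=B$, so the $a$'s are at the end of the word. Now replace $a_\pm$ by $z_\pm$, replace $[ab]$ by $b$, and replace $a$ by the padding symbol. This letter-by-letter substitution produces $z^nb^B=\gamma_I(\rho_{P'}(v),n)$.

If $p=I$ and $A=B=0$, then $\sigma=0$ and $\tau=\langle n\rangle_C$. The same argument applies with $c,d$ in place of $a,b$. ∎

**Lemma 5.5** (Routing). *Let $(p,v,q)$ be an arrow and $n\in\mathbb Z$. Let $v_1,\dots,v_k$ be the vectors of the successive letters of $\gamma_p(v,n)$. There are states $p\le r_1\le\dots\le r_k\le q$ such that each $v_h$ is supported on $\Lambda(r_h)$.*

*Proof.* If the pair $p\le q$ is not split, then $v$ is supported on $\Lambda(q)$ by (1), and we take every $r_h=q$.

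If the pair is split, we cut the word in two. We use one state $r$ for the first part and $q$ for the second.

- For $(P,Q)$, cut after $z^nb^Ba^A$ and take $r=P$.
- For $(R,S)$, we have $A=0$. Cut after $z^nd^Dc^C$ and take $r=R$.
- For $(T,W)$, $(U,W)$ and $(V,W)$, cut after $z^na^Ac^C$ and take $r=p$.
- For $(I,Q)$, cut (2) before $\hat c^\tau$ and take $r=P$.
- For $(I,S)$, we have $A=0$, so $\sigma=i=0$. Cut (2) before $b^{B}$ and take $r=R$.
- For $(I,W)$, cut (2) before $d^{D-j}$. If $j=0$, take $r=U$. Otherwise $i=0$ by Lemma 5.3, and we take $r=V$. ∎

### 5.3 The automatic structure

**Theorem 5.6.** *$M\times\mathbb Z$ is automatic.*

*Proof.* Let $X$ be the finite set of pairs $(m,n)\in M\times\mathbb Z$ such that $|n|\le1$ and the vector of $m$ lies in $\{0,1\}^4$. We define a language $L\subseteq X^+$, and attach to each of its words a *shadow* in $E^*$.

First, $L$ contains the words $(1,\pm1)^k(1,0)$ for $k\ge0$, with shadow $z_\pm^k$.

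Second, $L$ contains the words $x_1\cdots x_kx_{k+1}$ over $X$, with $k\ge0$, for which there are states $r_0\le\dots\le r_k\le q$ such that:

- $x_h=((r_{h-1},v_h,r_h),n_h)$ and $\rho_q(v_h)=v_h$ for $1\le h\le k$;
- $x_{k+1}$ is $(e_{r_kq},0)$ or $(e_{r_kq}^\dagger,0)$;
- the pairs $(v_h,n_h)$ are the values of the successive letters of a word in $N_{r_0}$, which is the shadow.

The language $L$ is regular. The relation between a word and its shadow is synchronous, since it renames letters and deletes the last one.

A word of the second kind represents $((r_0,\sum v_h,q),\sum n_h)$ or its frozen version. Thus, if a word of $L$ represents $(g,n)$, where $g$ has source $p$ and vector $v$, then its shadow is $\gamma_p(v,n)$. This also holds for $g=1$, with any $p$. In particular, the element represented is determined by the shadow and the type of $g$. By Lemma 5.5, every element of $M\times\mathbb Z$ is represented.

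Fix $(m,n')\in X$, which may be the identity, and fix a type $\theta$. Let $g\in M$ have type $\theta$ and vector $v$. Then $gm$ has some type $\theta'$ and a vector of the form $\rho(v)+w$, where $\theta'$, $\rho$ and $w$ depend only on $\theta$ and $m$. Let $p$ be the source of $gm$, or $I$ if $gm=1$. If $g\ne1$, then $p$ is also the source of $g$. By Definitions 4.2 and 4.3, we can choose $\rho$ so that one of the following holds:

- $\rho$ is the identity;
- $\rho=\rho_{P'}$, $p\in\{I,P\}$, and the vectors of elements of type $\theta$ are supported on $\{a,b\}$;
- $\rho=\rho_{R'}$, $p\in\{I,R\}$, and the vectors of elements of type $\theta$ are supported on $\{c,d\}$.

Let $u,u'\in L$ with $u$ of type $\theta$. Then $(u,u')\in L_{(m,n')}$ if and only if $u'$ has type $\theta'$ and the two shadows are of the form
$$\gamma_p(v,n)\qquad\text{and}\qquad\gamma_p(\rho(v)+w,\,n+n').$$
The conditions on types are regular. The condition on shadows is synchronous, by composing the relations in Lemmas 5.3 and 5.4. Taking the union over the finitely many types $\theta$ shows that $L_{(m,n')}$ is synchronous. ∎

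## 6. The monoid is not automatic

Suppose for contradiction that $M$ has an automatic structure $L$ over some finite alphabet $X$, with unique representatives.

Let $\nu:X^*\to\mathbb N^4$ now be the homomorphism sending each letter to the vector of the element it represents. If $u$ represents an arrow with unprimed target, then $\nu(u)$ is the vector of that arrow. If the target is primed, then $\nu(u)$ still has the correct $b$- and $d$-coordinates.

Write $w^q_v$ for the word of $L$ representing the arrow $(I,v,q)$, and put $w_v=w_v^O$ for $v\in\mathbb N^4$. At time $t$, we call $x=w_v(t)$ the *read part* of $w_v$, and $y=v-x$ its *unread part*.

### 6.1 Constraints on the order of letters

**Lemma 6.1.** *There is a constant $K$ such that the following hold for all $v\in\mathbb N^4$ and all $t$.*

1. *$\|w_v(t)-w_{v'}(t)\|\le K\|v-v'\|$ for all $v'\in\mathbb N^4$.*
2. *Either $x_c+x_d\le K$ or $y_a\le K$.*
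3. *If $v_a=0$, then either $x_b\le K$ or $y_c+y_d\le K$.*
4. *At least one of $x_b$, $x_d$, $y_c$ is at most $K$.*
5. *For each $B$ there is a time $t_B$ such that $y_b\le K$ whenever $v=(A,B,0,0)$ and $t\ge t_B$.*
6. *For each $D$ there is a time $t'_D$ such that $y_d\le K$ whenever $v=(0,0,C,D)$ and $t\ge t'_D$.*

*Proof.* Each of the following relations is the restriction of some $L_m$ to first coordinates of a single type, and so is synchronous:

- $\{(w_v,w_{v+\ell})\}$ for a basis vector $\ell$, where $m=\ell_O$;
- $\{(w^q_v,w_v)\}$ for $q\in\{P,Q,R,S,W\}$, where $m=e_{qO}$;
- $\{(w^P_v,w^{P'}_{\rho_{P'}(v)})\}$ and $\{(w^R_v,w^{R'}_{\rho_{R'}(v)})\}$, where $m=e_{PP'}$ and $m=e_{RR'}$.

By Lemma 2.3(1), the relations in the first two items fellow travel with respect to $\nu$. The two in the last item fellow travel with respect to the $b$-coordinate and the $d$-coordinate of $\nu$ respectively. Let $K_0$ be a common bound, and put $K=2K_0$. Statement 1 follows by joining $v$ to $v'$ by unit steps in $\mathbb N^4$.

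For Statements 2–4, cut $w_v^q$ at time $t$, with $q=Q,S,W$ respectively. Let $x'$ and $y'$ be the images under $\nu$ of the two pieces. They are within $K_0$ of $x$ and $y$. If one piece represents $1$, then $x'=0$ or $y'=0$, and the statement follows. Otherwise, the pieces represent arrows $(I,x',r)$ and $(r,y',q)$ for some $r\le q$.

- Let $q=Q$. If $r\le P$, then $x'_c=x'_d=0$. If $r=Q$, then $y'_a=0$.
- Let $q=S$. If $r\le R$, then $x'_b=0$. If $r=S$, then $y'_c=y'_d=0$.
- Let $q=W$. If $r\le U$, then $x'_d=0$. If $r\le V$, then $x'_b=0$. If $r=W$, then $y'_c=0$.

This proves Statements 2–4.

For Statement 5, let $t_B$ be the length of $w^{P'}_{(0,B,0,0)}$. At any time $t\ge t_B$, this word has reached $b$-coordinate $B$. So $w_v^P(t)$ has $b$-coordinate at least $B-K_0$, and $w_v(t)$ has $b$-coordinate at least $B-2K_0$. Statement 6 is proved in the same way. ∎

### 6.2 Pumping

**Lemma 6.2.** *The language $\{w_v\mid v\in\mathbb N^4\}$ is a finite union of languages $s_0u_1^*s_1\cdots u_r^*s_r$, where the $s_h$ are words and the $u_h$ are non-empty words.*

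*Proof.* The language is regular, and $\nu$ is injective on it. Take a deterministic automaton for it in which every vertex lies on an accepting path. If two different simple cycles passed through one vertex, then traversing them in the two possible orders would give different accepted words with the same image under $\nu$. Hence every strongly connected component containing an edge is a single cycle. An accepting path never returns to a component it has left, and the lemma follows. ∎

**Theorem 6.3.** *$M$ is not automatic.*

*Proof.* By Lemma 6.2, one of the languages $s_0u_1^*s_1\cdots u_r^*s_r$ contains $w_{(n^2,\,n,\,n^2,\,n)}$ for infinitely many $n$. Put $\lambda_0=\nu(s_0\cdots s_r)$ and $\lambda_h=\nu(u_h)$ for $h\ge1$. For every choice of exponents $k_h\ge0$,
$$s_0u_1^{k_1}s_1\cdots u_r^{k_r}s_r=w_v,\qquad\text{where } v=\lambda_0+\sum_{h\ge1} k_h\lambda_h .$$

The $b$- and $d$-coordinates of $(n^2,n,n^2,n)$ are unbounded. So there are indices $\beta,\delta\ge1$ with $(\lambda_\beta)_b>0$ and $(\lambda_\delta)_d>0$.

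In the word for $(n^2,n,n^2,n)$, any $\lambda_h$ with a non-zero $b$- or $d$-coordinate has exponent at most $n$. These contribute only $O(n)$ to the $a$- and $c$-coordinates. So there are indices $\alpha,\kappa\ge1$ with $(\lambda_\alpha)_a>0$ and $(\lambda_\kappa)_c>0$, where $\lambda_\alpha$ and $\lambda_\kappa$ are supported on $\{a,c\}$.

In the steps below, all exponents which we do not mention are zero.

**Step 1: each $\lambda_h$ with $h\ge1$ is supported on $\{a,b\}$ or on $\{c,d\}$.** Suppose that $(\lambda_h)_c+(\lambda_h)_d>0$. Take $k_h=2k$, and let $t$ be the time halfway through $u_h^{2k}$. Both $x$ and $y$ are at least $k\lambda_h$ in every coordinate. For large $k$, Lemma 6.1(2) forces $(\lambda_h)_a=0$.

Hence $v_a=(\lambda_0)_a$ does not depend on $k$. Let $v'$ be $v$ with its $a$-coordinate set to zero. By Lemma 6.1(1), the read and unread parts of $w_{v'}$ differ from $x$ and $y$ by amounts bounded independently of $k$. Applying Lemma 6.1(3) to $v'$, for large $k$, forces $(\lambda_h)_b=0$.

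It follows that $\lambda_\alpha$ is a multiple of $a$ and $\lambda_\kappa$ is a multiple of $c$. Moreover, $\lambda_\beta$ is supported on $\{a,b\}$ and $\lambda_\delta$ is supported on $\{c,d\}$. In particular, the four indices are distinct.

**Step 2: $\beta<\alpha$ and $\delta<\kappa$.** Suppose that $\alpha<\beta$. Fix $k_\beta>K+K\|\lambda_0\|$. The $b$-coordinate
$$B=(\lambda_0)_b+k_\beta(\lambda_\beta)_b$$
of $v$ does not depend on $k_\alpha$, so we may take $k_\alpha\ge t_B$. At time $t_B$, the word $w_v$ has not yet reached the block $u_\beta^{k_\beta}$. Therefore $y_b\ge k_\beta$.

Let $v'$ be $v$ with its $c$- and $d$-coordinates set to zero. Then $\|v-v'\|\le\|\lambda_0\|$. By Lemma 6.1(1), the unread part of $w_{v'}$ at time $t_B$ has $b$-coordinate at least $k_\beta-K\|\lambda_0\|>K$. This contradicts Lemma 6.1(5), so $\beta<\alpha$.

Exchanging the roles of $(a,b)$ and $(c,d)$, and using Lemma 6.1(6), gives $\delta<\kappa$.

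**Step 3: $\alpha<\kappa$.** Suppose that $\kappa<\alpha$, and take $k_\kappa=k_\alpha=K+1$. At the start of the block $u_\alpha^{k_\alpha}$, we have $x_c>K$ and $y_a>K$. This contradicts Lemma 6.1(2).

**Step 4: the contradiction.** By Steps 2 and 3, both $\beta$ and $\delta$ are less than $\kappa$. Take $k_\beta=k_\delta=k_\kappa=K+1$. At the start of the block $u_\kappa^{k_\kappa}$, each of $x_b$, $x_d$ and $y_c$ exceeds $K$. This contradicts Lemma 6.1(4). ∎

Proposition 4.5, Theorem 5.6 and Theorem 6.3 together prove Theorem 1.1.

## 7. Conclusions

Automaticity of monoids is not inherited by direct factors, even for finitely presented monoids of polynomial growth and even when the complementary factor is $\mathbb Z$. Our obstruction depends on the relations $a_Pe_{PP'}=e_{PP'}$ and $c_Re_{RR'}=e_{RR'}$, and on the irreversibility of changes of state. Neither is available in a group, and the direct factor problem for automatic groups remains open.
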